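\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\operatorname{e}}
\newcommand{\FA}{\mathcal F_A}
\newcommand{\ind}{\mathbf 1}

\title[A short proof of Robles's estimate]{A short proof of Robles's estimate for exponential sums with multiplicative coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a multiplicative function that is bounded at the primes and
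in mean square. Robles recently proved that, if $(a,r)=1$,
$r\le Q_0=N/(\log N)^3$, and $|\beta|\le1/(rQ_0)$, then
\[
 \sum_{n\le N}f(n)\e\bigl(n(a/r+\beta)\bigr)
 \ll\frac N{\log N}+\frac N{\sqrt{\varphi(r)\max\{1,N|\beta|\}}}
\]
with an effective constant. His argument rests on the Carleson-Hunt
theorem and on the earlier bound of Montgomery and Vaughan for the same
sum. We give a short proof that uses neither. In the usual bilinear form,
one Mellin integral separates the variables in both the cutoff and the
displacement, and the resulting estimate covers all ranges of primes at
once. The deepest input is the Brun-Titchmarsh inequality. The proof also
shows that the values at primes need only be bounded in mean square.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Previous literature and main results}

For $A\ge1$, denote by $\FA$ the set of multiplicative functions
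$f:\N\to\C$ such that
\begin{equation}\label{eq:class}
 |f(p)|\le A\quad(p\ \text{prime}),\qquad
 \sum_{n\le x}|f(n)|^2\le A^2x\quad(x\ge1).
\end{equation}
We are concerned with bounds, uniform over $\FA$, for
\[
 S_f(N,\alpha)=\sum_{n\le N}f(n)\e(n\alpha),\qquad \e(x)=\exp(2\pi ix).
\]

Cancellation in these sums for irrational $\alpha$ goes back to Daboussi
\cite{D}. Montgomery and Vaughan \cite[Corollary~1]{MV} showed that
\begin{equation}\label{eq:MV}
 |S_f(N,\alpha)|\ll_A\frac N{\log N}+\frac N{\sqrt R}(\log R)^{3/2}
\end{equation}
whenever $\alpha$ is within $q^{-2}$ of a reduced fraction whose
denominator satisfies $2\le R\le q\le N/R$. For $|f|\le1$, Bachman
\cite[Theorem~5]{Bachman} lowered $(\log R)^{3/2}$ to
$\sqrt{\log R\log\log R}$. Robles \cite[Theorem~1.1 and
Corollary~1.1]{Robles} then obtained the two results below. The purpose of
this paper is to give them a simpler proof.

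\begin{theorem}[Robles]\label{thm:main}
Let $A\ge1$, $f\in\FA$, $N\ge3$, $L=\log N$, and $Q_0=N/L^3$. If
$a\in\Z$, $r\in\N$, and
\begin{equation}\label{eq:approx}
 \alpha=\frac ar+\beta,\qquad (a,r)=1,\qquad r\le Q_0,\qquad
 |\beta|\le\frac1{rQ_0},
\end{equation}
then, with $B=\max\{1,N|\beta|\}$ and an effective implied constant,
\begin{equation}\label{eq:main}
 |S_f(N,\alpha)|\ll_A\frac N{\log N}+\frac N{\sqrt{\varphi(r)B}}.
\end{equation}
\end{theorem}

\begin{corollary}[Robles]\label{cor:R}
Let $A\ge1$ and $f\in\FA$. If $(a_0,q)=1$, $|\alpha-a_0/q|\le q^{-2}$,
and $3\le R\le q\le N/R$, then, with an effective implied constant,
\begin{equation}\label{eq:R}
 |S_f(N,\alpha)|\ll_A\frac N{\log N}+\frac N{\sqrt R}\sqrt{\log\log(3R)}.
\end{equation}
\end{corollary}

In a sequel \cite{Robles2}, Robles shows that $\varphi(r)$ cannot be
replaced by $r$ in \eqref{eq:main} when $A>1$, but that it can be for
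bounded $f$. The latter proof imports the prime-block estimates of
\cite{Robles} and the Carleson-Hunt theorem. For $|f|\le1$, Gou
\cite{Gou} independently removes the totient, and Granville and Lamzouri
\cite{GL} give a new proof of the minor-arc bound $N/\log N$. Both of these
results assume $|\beta|\le1/(rN)$, so that $B=1$. The only earlier proof of
Theorem~\ref{thm:main} known to us is the original one.

\subsection{Comparison with the earlier proof}

Both proofs begin with the reduction, due to Montgomery and Vaughan, to the
bilinear sum
\begin{equation}\label{eq:bilinear}
 \sum_{pn\le N}f(p)f(n)\e(\alpha pn)\log p.
\end{equation}
In \cite{Robles}, the case $r\ge L^3$ and the primes $p\ll(rB)^2$ are
handled by quoting \eqref{eq:MV}, whose proof needs a sieve for prime pairs
and a dissection of the region $pn\le N$ into rectangles. For the other
primes, the sum over $n\le N/p$ is bounded by a maximal partial sum. That
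maximum is controlled by the Carleson-Hunt theorem, together with sampling,
covering, and variation lemmas.

Here there is no maximal function, no sieve for prime pairs, and no
separate treatment of small primes. The bound \eqref{eq:MV} is a
consequence of the argument instead of an input. Apart from the
Brun-Titchmarsh inequality, which \cite{Robles} also uses, we need only
elementary number theory, Fourier inversion, and the first and second
derivative tests for integrals.

\subsection{Overview of the proof}

The cutoff $pn\le N$ and the factor $\e(\beta pn)$ depend only on the
product $pn$, so we expand them together in the powers $(pn)^{-1/2-it}$.
The coefficient is $\ll\sqrt{NB}/(B+|t|)$, and this supplies the saving
$B^{-1/2}$. The remaining factor $\e(apn/r)$ is separated by sorting the
primes modulo $r$. Cauchy-Schwarz then leaves two mean squares of
Dirichlet polynomials, which we bound by counting primes and integers in
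short progressions. The slow decay in $t$ costs a logarithm in one term
only. That term saves a power of $N$ when $rB\le\sqrt N$, and Dirichlet's
approximation theorem reduces everything to this case.

The individual devices are known. Mellin expansion of $\e(\beta x)$ is
standard for exponential sums over primes; see \cite[Section~2]{MPR}, and
\cite[Section~3]{Bazin}, which follows Liu and Zhan. Square-root decay in
$B$ already appears in the main terms of de la Bret\`eche and Granville
\cite{dBG}. Lemma~\ref{lem:mean} is a form of Gallagher's inequality
\cite{G}. Combining such an inequality with Brun-Titchmarsh, after a
logarithmic identity, is part of the proof of Hal\'asz's theorem by
Granville, Harper, and Soundararajan \cite{GHS}. The use of
Brun-Titchmarsh in short progressions for the present problem is taken from
\cite{Robles}. The choice between orthogonality and Ramanujan sums in
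Proposition~\ref{prop:squares} also occurs in \cite[Proposition~4.1]{Gou}.
Our contribution is to combine these devices into one estimate,
Proposition~\ref{prop:block}, that holds for every block of primes and can
be summed without loss.

\subsection{Notation}

The letter $p$ is reserved for primes, $m$ and $n$ for positive integers,
and $\ind$ for indicator functions. The number $N\ge3$ is real,
$L=\log N$, and $s=\frac12+it$ with $t\in\R$. A \emph{representation} of
$\alpha$ is an expression $\alpha=a/r+\beta$ with $a\in\Z$, $r\in\N$, and
$(a,r)=1$. To it we attach
\[
 B=\max\{1,N|\beta|\},\qquad D=rB.
\]
Implied constants are absolute unless they carry the subscript $A$.

\subsection{Organization of the paper}

Section~\ref{sec:inputs} states the classical facts that we quote and shows
how to change the representation. Section~\ref{sec:log} gives the reduction
to \eqref{eq:bilinear}. The two analytic lemmas are in
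Section~\ref{sec:mellin}, the block estimate is in
Section~\ref{sec:blocks}, and the main results are deduced in
Section~\ref{sec:proofs}.

\section{Preliminaries and imported estimates}\label{sec:inputs}

We use Chebyshev's bound $\sum_{p\le x}\log p\ll x$, the totient bounds
\begin{equation}\label{eq:totient}
 \frac r{\varphi(r)}\ll\log\log(3r),\qquad\text{hence}\qquad
 r\ll\varphi(r)^{9/8},
\end{equation}
and the following bound for Ramanujan's sum at an integer $k\ne0$:
\begin{equation}\label{eq:ramanujan}
 \bigg|\sum_{\substack{b\bmod r\\(b,r)=1}}\e(bk/r)\bigg|
 \le\frac{\varphi(r)}{\varphi(r/(r,k))}\le(r,k).
\end{equation}
For these facts see \cite[Chapter~2 and Theorem~4.1]{MV3}. Let $f\in\FA$
and $x\ge1$. By Cauchy-Schwarz and partial summation, the second condition
in \eqref{eq:class} gives
\begin{equation}\label{eq:f-sums}
 \sum_{n\le x}|f(n)|\le Ax,\qquad
 \sum_{n\le x}\frac{|f(n)|^2}n\ll_A\log(2x),\qquad
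 \sum_{n\ge1}\frac{|f(n)|^2}{n^{5/4}}\ll_A1.
\end{equation}
The first condition will be used only through its consequence
\begin{equation}\label{eq:f-primes}
 \sum_{p\le x}|f(p)|^2\log p\ll_Ax.
\end{equation}

\begin{proposition}[Brun-Titchmarsh; {\cite[Theorem~2]{MV2}}]\label{prop:BT}
If $(b,r)=1$, $x>0$, and $h>r$, then $(x,x+h]$ contains at most
$2h/(\varphi(r)\log(h/r))$ primes $p\equiv b\pmod r$.
\end{proposition}

\begin{proposition}[Derivative tests; {\cite[Lemmas~4.2 and~4.4]{T}}]\label{prop:tests}
Let $\psi$ be real and smooth on a compact interval $J$, and let $\mu>0$.
If $\psi'$ is monotonic and $|\psi'|\ge\mu$ on $J$, then
$|\int_Je^{i\psi(u)}\,du|\le4/\mu$. If $|\psi''|\ge\mu$ on $J$, then
$|\int_Je^{i\psi(u)}\,du|\le8/\sqrt\mu$.
\end{proposition}

\begin{lemma}\label{lem:change}
Let $R\ge1$. If $\alpha$ has a representation with $R\le D\le N/R$, then it
has a representation $\alpha=a'/r'+\beta'$ whose parameters $B'$ and
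$D'=r'B'$ satisfy $R/2\le D'\le\sqrt N$.
\end{lemma}

\begin{proof}
Dirichlet's approximation theorem gives a representation with
$r'\le\sqrt N$ and $|\beta'|\le1/(r'\sqrt N)$, so that $D'\le\sqrt N$. If
$a'/r'=a/r$, then $D'=D\ge R$. Otherwise
\[
 \frac1{rr'}\le|\beta|+|\beta'|\le\frac{B+B'}N\le\frac{2BB'}N,
\]
and therefore $D'\ge N/(2D)\ge R/2$.
\end{proof}

\section{The logarithmic identity}\label{sec:log}

The following reduction comes from \cite[Section~2]{MV}; see also
\cite[Lemma~3.1]{Robles}. We include a proof.

\begin{lemma}\label{lem:log}
For $f\in\FA$ and $\alpha\in\R$,
\begin{equation}\label{eq:log}
 LS_f(N,\alpha)=\sum_{pn\le N}f(p)f(n)\e(\alpha pn)\log p+O_A(N).
\end{equation}
\end{lemma}

\begin{proof}
We have $\sum_{m\le N}|f(m)|\log(N/m)=\int_1^N\sum_{m\le x}|f(m)|\,dx/x\le AN$.
The left side of \eqref{eq:log} may therefore be replaced by
\[
 \sum_{m\le N}f(m)\e(\alpha m)\log m
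 =\sum_{k\ge1}\ \sum_{\substack{p^kn\le N\\p\nmid n}}
   f(p^k)f(n)\e(\alpha p^kn)\log p^k.
\]
To reach the sum in \eqref{eq:log}, delete the terms with $k\ge2$ and
insert the pairs $(p,n)$ with $p\mid n$. In the inserted terms write
$n=p^kn'$ with $k\ge1$ and $p\nmid n'$. By the first bound in
\eqref{eq:f-sums}, the two changes cost at most $AN$ times
\[
 \sum_p\sum_{k\ge2}\frac{|f(p^k)|\log p^k}{p^k}
 +\sum_p\sum_{k\ge1}\frac{|f(p)f(p^k)|\log p}{p^{k+1}}.
\]
Apply $xy\le x^2+y^2$ to each term, with $x=|f(p^k)|p^{-5k/8}$. The
expression is then at most
\[
 2\sum_{n\ge1}\frac{|f(n)|^2}{n^{5/4}}
 +\sum_p\sum_{k\ge2}\frac{(\log p^k)^2}{p^{3k/4}}
 +\sum_p\sum_{k\ge1}\frac{|f(p)|^2(\log p)^2}{p^{2+3k/4}}.
\]
The middle series converges, and the other two are $O_A(1)$ by
\eqref{eq:f-sums}.
\end{proof}

\section{Mellin and mean-square estimates}\label{sec:mellin}

\begin{lemma}\label{lem:mellin}
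Suppose that $B=\max\{1,N|\beta|\}\le\sqrt N$. There is a continuous
function $W:\R\to\C$ with
\begin{equation}\label{eq:mellin}
 \e(\beta m)\ind_{m\le N}=\int_{\R}W(t)m^{-s}\,dt\qquad(m\in\N)
\end{equation}
and
\begin{equation}\label{eq:W}
 |W(t)|\ll\sqrt N\min\Big\{\frac{\sqrt B}{B+|t|},\frac N{|s|^2}\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $M=\lfloor N\rfloor$, and define
\[
 w(x)=\e(\beta x)\int_M^{M+1}\ind_{x\le y}\,dy,\qquad
 W(t)=\frac1{2\pi}\int_0^\infty w(x)x^{s-1}\,dx.
\]
The function $w$ is continuous, vanishes for $x\ge M+1$, and agrees with
the left side of \eqref{eq:mellin} on $\N$. Its derivative has jumps of
modulus $1$ at $M$ and $M+1$, and has total variation
$\ll1+|\beta|+N\beta^2\ll1$ on $(0,\infty)$. Two integrations by parts give
$W(t)\ll N^{3/2}/|s|^2$. Thus $W$ is integrable, and Fourier inversion for
$v\mapsto e^{v/2}w(e^v)$ proves \eqref{eq:mellin}.

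For the other bound, interchange the integrals and put $x=yu^2$. This gives
\[
 W(t)=\frac1\pi\int_M^{M+1}y^sI(\beta y,t)\,dy,\qquad
 I(\lambda,t)=\int_0^1e^{i\psi(u)}\,du,\qquad
 \psi(u)=2\pi\lambda u^2+2t\log u.
\]
Since $y\asymp N$, it is enough to show that
$I(\lambda,t)\ll\sqrt H/(H+|t|)$, where $H=\max\{1,|\lambda|\}$. By
conjugation we may assume $\lambda\ge0$. We have
\[
 \psi'(u)=4\pi\lambda u+\frac{2t}u,\qquad
 \psi''(u)=4\pi\lambda-\frac{2t}{u^2},
\]
so $(0,1]$ splits into at most two intervals on which $\psi'$ is monotonic.
Proposition~\ref{prop:tests} extends to the endpoint $0$ by taking a limit.

If $|t|\ge4\pi H$, then $|\psi'|\ge|t|$ on $(0,1]$, and $I\ll1/|t|$. For
$|t|<4\pi H$ we need $I\ll H^{-1/2}$. This is trivial for $\lambda\le1$, so
let $\lambda>1$. If $t\le0$, then $\psi''\ge4\pi\lambda$, and the second
derivative test applies. If $t>0$, then $\psi'\ge4\pi\sqrt\lambda$ on
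$[\lambda^{-1/2},1]$; we use the first derivative test there and the
trivial bound on $(0,\lambda^{-1/2}]$. In both cases $I\ll\lambda^{-1/2}$.
\end{proof}

\begin{lemma}\label{lem:mean}
Let $\mathcal S\subset\N$ be finite, let $T\ge1$, and put
$\nu(n)=\#\{m\in\mathcal S:|m-n|\le2n/T\}$. For any complex numbers $z_n$,
\begin{equation}\label{eq:mean}
 \int_{-T}^T\bigg|\sum_{n\in\mathcal S}\frac{z_n}{n^s}\bigg|^2dt
 \ll T\sum_{n\in\mathcal S}\nu(n)\frac{|z_n|^2}n.
\end{equation}
\end{lemma}

\begin{proof}
The Fej\'er kernel $K(t)=(2T/t)^2\sin^2(t/(2T))$ is nonnegative, is at
least $1/2$ on $[-T,T]$, and satisfies
$\int_{\R}K(t)e^{-it\xi}\,dt=2\pi T\max\{0,1-T|\xi|\}$. Majorizing by $2K$
and expanding the square, we bound the integral by
\[
 4\pi T\sum_{\substack{m,n\in\mathcal S\\|\log(m/n)|\le1/T}}
   \frac{|z_mz_n|}{\sqrt{mn}}
 \le4\pi T\sum_{\substack{m,n\in\mathcal S\\|\log(m/n)|\le1/T}}
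   \frac{|z_n|^2}n.
\]
As $T\ge1$, every pair in the last sum has $|m-n|\le2n/T$.
\end{proof}

\section{Effective prime-block estimates}\label{sec:blocks}

In this section $f\in\FA$, and $\alpha=a/r+\beta$ is a representation with
$D\le\sqrt N$. Fix $1\le P<N$ and put $U=N/P$. Let $\mathcal R$ be the set
of residue classes modulo $r$ that contain a prime of $(P,2P]$. For any
class $b$ modulo $r$, define
\[
 F_b(t)=\sum_{\substack{P<p\le2P\\p\equiv b\ (\mathrm{mod}\ r)}}
        \frac{f(p)\log p}{p^s},\qquad
 G_b(t)=\sum_{n\le U}\frac{f(n)\e(abn/r)}{n^s}.
\]

\begin{proposition}\label{prop:squares}
For every $T\ge1$,
\begin{align}
 \sum_{b\in\mathcal R}\int_{-T}^T|F_b(t)|^2\,dt
 &\ll_A\frac P{\varphi(r)}+TP^{1/3},\label{eq:F}\\
 \sum_{b\in\mathcal R}\int_{-T}^T|G_b(t)|^2\,dt
 &\ll_AU+\varphi(r)TU^{1/3}.\label{eq:G}
\end{align}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:mean} to the set of primes occurring in $F_b$. Those
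counted by $\nu(p)$ lie in an interval $(x,x+h]$ with $x>0$ and $h=9P/T$.
If $(b,r)=1$ and $h/r\ge(2P)^{1/4}$, Proposition~\ref{prop:BT} gives
$\nu(p)\le8h/(\varphi(r)\log(2P))$. Otherwise $\nu(p)\le(2P)^{1/4}+1$,
because the interval contains at most $h/r+1$ members of a class, and a
class that is not reduced contains at most one prime. In all cases
\[
 \nu(p)\log p\ll\frac P{\varphi(r)T}+P^{1/3}.
\]
Sum \eqref{eq:mean} over $b$. Since
$\sum_{P<p\le2P}|f(p)|^2(\log p)/p\ll_A1$ by \eqref{eq:f-primes}, we obtain
\eqref{eq:F}.

For \eqref{eq:G}, put $E=\sum_{n\le U}|f(n)|^2/n$, so that
$E\ll_A\log(2U)$ by \eqref{eq:f-sums}. Suppose first that
$\varphi(r)\le U^2$. As $(a,r)=1$, orthogonality gives
\[
 \sum_{b\bmod r}|G_b(t)|^2
 =r\sum_{c\bmod r}\bigg|
   \sum_{\substack{n\le U\\n\equiv c\ (\mathrm{mod}\ r)}}
   \frac{f(n)}{n^s}\bigg|^2.
\]
Apply Lemma~\ref{lem:mean} to each class $c$, with $\nu(n)\le4n/(rT)+1$.
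The left side of \eqref{eq:G} is then
\[
 \ll\sum_{n\le U}|f(n)|^2+rTE\ll_AU+rT\log(2U).
\]
This suffices, because $r\ll\varphi(r)^{9/8}\le\varphi(r)U^{1/4}$ by
\eqref{eq:totient}.

Suppose now that $\varphi(r)>U^2$. Then $U<r\le\sqrt N$, so $P>r$, and
every class in $\mathcal R$ is reduced. Extend the sum to all reduced
classes and expand the square. By \eqref{eq:ramanujan}, the sum over $b$
attached to a pair $m\ne n$ has modulus at most $(r,m-n)\le U$. Hence, for
every $t$,
\[
 \sum_{b\in\mathcal R}|G_b(t)|^2
 \le\varphi(r)E+U\bigg(\sum_{n\le U}\frac{|f(n)|}{\sqrt n}\bigg)^2
 \le(\varphi(r)+U^2)E\ll_A\varphi(r)\log(2U).
\]
Integration over $[-T,T]$ gives \eqref{eq:G}.
\end{proof}

\begin{proposition}\label{prop:block}
The block
\[
 \Sigma(P)=\sum_{P<p\le2P}f(p)\log p\sum_{n\le N/p}f(n)\e(\alpha pn)
\]
satisfies
\begin{equation}\label{eq:block}
 |\Sigma(P)|\ll_AN\Big(\frac1{\sqrt{\varphi(r)B}}
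   +P^{-1/3}+U^{-1/3}+LN^{-1/12}\Big).
\end{equation}
\end{proposition}

\begin{proof}
If $p\equiv b\pmod r$, then $\e(\alpha pn)=\e(abn/r)\e(\beta pn)$. Every
$n$ in $\Sigma(P)$ is at most $U$, so \eqref{eq:mellin} with $m=pn$ gives
the identity
\begin{equation}\label{eq:separated}
 \Sigma(P)=\int_{\R}W(t)\sum_{b\in\mathcal R}F_b(t)G_b(t)\,dt.
\end{equation}
Since $PU=N$, the product of the right sides of \eqref{eq:F} and
\eqref{eq:G} is
\[
 N\Big(\frac1{\varphi(r)}+T\bigl(P^{-2/3}+U^{-2/3}\bigr)
   +\varphi(r)T^2N^{-2/3}\Big).
\]
Let $T$ run through $B,2B,4B,\ldots$, and divide $\R$ into the ranges
$|t|\le T$ for $T=B$ and $T/2<|t|\le T$ for $T>B$. By \eqref{eq:W}, we have
$W(t)\ll\sqrt N\min\{\sqrt B/T,N/T^2\}$ on the range belonging to $T$. (For
$T=B$ the minimum is its first entry, as $B^2\le N$.) Cauchy-Schwarz in $b$
and $t$ on each range now yields
\[
 |\Sigma(P)|\ll_AN\sum_T\min\Big\{\frac{\sqrt B}T,\frac N{T^2}\Big\}
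 \Big(\frac1{\sqrt{\varphi(r)}}+\sqrt T\bigl(P^{-1/3}+U^{-1/3}\bigr)
   +T\sqrt{\varphi(r)}\,N^{-1/3}\Big).
\]
The three sums over $T$ that arise are bounded by
\[
 \sum_T\frac{\sqrt B}T\ll\frac1{\sqrt B},\qquad
 \sum_T\sqrt{\frac BT}\ll1,\qquad
 \sum_{T\le N}\sqrt B+\sum_{T>N}\frac NT\ll L\sqrt B.
\]
As $\sqrt{\varphi(r)B}\le\sqrt D\le N^{1/4}$, this proves \eqref{eq:block}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider first any representation of $\alpha$ with $D\le\sqrt N$, whether
or not it satisfies \eqref{eq:approx}. The bilinear sum in \eqref{eq:log}
is the sum of $\Sigma(P)$ over the $O(L)$ values $P=1,2,4,\ldots$ below
$N$. Over these values, $P^{-1/3}$ and $U^{-1/3}=(P/N)^{1/3}$ form
geometric progressions with bounded sums. Lemma~\ref{lem:log} and
Proposition~\ref{prop:block} therefore give
\[
 L|S_f(N,\alpha)|\ll_A\frac{NL}{\sqrt{\varphi(r)B}}+N+L^2N^{11/12}.
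\]
Since $L^2\ll N^{1/12}$, we have proved that
\begin{equation}\label{eq:small-D}
 |S_f(N,\alpha)|\ll_A\frac NL+\frac N{\sqrt{\varphi(r)B}}
 \qquad\text{whenever }D\le\sqrt N.
\end{equation}

It remains to treat \eqref{eq:approx} when $D>\sqrt N$. We may assume
$L^3\le\sqrt N$, since otherwise $N$ is bounded and
$|S_f(N,\alpha)|\le AN$ suffices. By \eqref{eq:approx},
\[
 D=\max\{r,rN|\beta|\}\le\max\{N/L^3,L^3\},
\]
and so $L^3<D\le N/L^3$. Lemma~\ref{lem:change} provides a representation
with $L^3/2\le D'\le\sqrt N$. By \eqref{eq:totient}, it has
$\varphi(r')B'\gg(D')^{8/9}\gg L^2$. Applied to this representation,
\eqref{eq:small-D} gives $|S_f(N,\alpha)|\ll_AN/L$, which implies
\eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:R}]
The representation with fraction $a_0/q$ has
$R\le q\le D\le\max\{q,N/q\}\le N/R$. Lemma~\ref{lem:change} provides one
with $R/2\le D'\le\sqrt N$. The function $x/\log\log(3x)$ increases for
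$x\ge3$, so \eqref{eq:totient} gives
\[
 \varphi(r')B'\gg\frac{2D'}{\log\log(6D')}\ge\frac R{\log\log(3R)}.
\]
Now \eqref{eq:R} follows from \eqref{eq:small-D}.
\end{proof}

\begin{remark}\label{rem:general}
The bound $|f(p)|\le A$ entered only through \eqref{eq:f-primes}. Both
results therefore hold for every multiplicative $f$ with
\[
 \sum_{p\le x}|f(p)|^2\log p\le A^2x,\qquad
 \sum_{n\le x}|f(n)|^2\le A^2x\qquad(x\ge1).
\]
Jiang, L\"u, and Wang \cite{JLW} extended the Montgomery-Vaughan method to
averaged conditions of this kind, under a further hypothesis on prime pairs
that is not needed here. The proof also shows that the two size conditions
in \eqref{eq:approx} may be replaced by $rB\le N/L^3$.
\end{remark}

\subsection{Effective dependence of the constants}

Propositions~\ref{prop:BT} and~\ref{prop:tests} have numerical constants,
and those in Chebyshev's bound and \eqref{eq:totient} are computable. Every
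other constant above comes from an elementary inequality, an explicit
convergent series, or a power of $A$. The only threshold imposed on $N$ is
$L^3\le\sqrt N$. Hence the constants in \eqref{eq:main} and \eqref{eq:R}
are effective.

\section{Conclusion and future work}\label{sec:conclusion}

Theorem~\ref{thm:main} requires no maximal inequality because the cutoff in
\eqref{eq:bilinear} is a function of $pn$. The local estimates of
\cite[Section~6]{Robles} allow an arbitrary cutoff for each prime. We do
not recover that generality, which the theorem does not use. It would be
interesting to know whether the identity \eqref{eq:separated} can also
remove the Carleson-Hunt theorem from the proof in \cite{Robles2} of the
sharper bound $N/L+N/\sqrt{rB}$ for bounded multiplicative functions.

\end{document}
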